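\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vep}{\varepsilon}
\newcommand{\hcal}{\mathcal{H}}
\newcommand{\ccal}{\mathcal{C}}
\newcommand{\ecal}{\mathcal{E}}
\newcommand{\acal}{\mathcal{A}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\allowdisplaybreaks
\numberwithin{equation}{section}

\title[Rolling contact with Coulomb friction]{Three-dimensional rolling contact with Coulomb friction: Existence, uniqueness, and stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Kalker's model for two elastic bodies rolling over each other, with the exact Signorini and Coulomb laws and with arbitrary profiles, creepage, and spin.
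For bodies of the same material and every friction coefficient, we prove that the steady state is unique and that transient rolling converges to it.
For different materials, we prove that a steady state exists whenever $f|\beta|<1$, where $f$ is the friction coefficient and $\beta$ is Dundurs' constant. This covers every $f<2$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A wheel transmits force to its track through a small contact patch, part of which sticks while the rest slips.
The same mechanism operates in rolling bearings and friction drives, and it governs the traction, guidance, and wear of railway vehicles.
Its standard description is Kalker's theory~\cite{K90}, which is used to compute \emph{the} steady force produced by a given relative motion of the bodies.
This presupposes that a steady state exists, that there is only one, and that it is reached regardless of how the rolling started.
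We prove all three statements for bodies of the same material, and the first one for different materials.

\subsection{Framework and motivation}

Near the contact, the bodies are modeled by homogeneous isotropic elastic half-spaces with shear moduli $G_1,G_2$ and Poisson ratios $\nu_1,\nu_2\in[0,\frac12]$. One of them may be rigid.
We choose units in which $\frac{1-\nu_1}{G_1}+\frac{1-\nu_2}{G_2}=1$, and we let
\[
\gamma:=\frac1{G_1}+\frac1{G_2},\qquad \beta:=\frac{1-2\nu_1}{2G_1}-\frac{1-2\nu_2}{2G_2}.
\]
The number $\beta$ is \emph{Dundurs' constant}. The definitions give
\begin{equation}\label{eq:constants}
1\le\gamma\le2,\qquad |\beta|\le 1-\frac\gamma2\le\frac12 .
\end{equation}
The bodies are called \emph{quasi-identical} if $\beta=0$. This holds if they are made of the same material, like a wheel and a rail, or if both are incompressible.

\medskip

The unknowns are the pressure $p\colon\R^2\to\R$ and the tangential traction $q\colon\R^2\to\R^2$ acting on the first body.
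They produce a relative normal displacement $v$ and a relative tangential displacement $u$ of the two surfaces, given by the formulas of Boussinesq and Cerruti~\cite{J,K90}. In Fourier variables, with $\theta=\xi/|\xi|$, these read
\begin{equation}\label{eq:elastic}
\hat v=\frac{\hat p-i\beta\,\theta\cdot\hat q}{|\xi|},\qquad
\hat u=\frac{(\theta\cdot\hat q+i\beta\hat p)\,\theta+\gamma\,(\theta^\perp\cdot\hat q)\,\theta^\perp}{|\xi|}.
\end{equation}

The data are:
\begin{itemize}
\item the friction coefficient $f\ge0$;
\item the gap $h\in C^2(\R^2)$ between the undeformed bodies, for which we assume that the overlap $K:=\{h\le0\}$ is bounded;
\item the rigid slip $w\in C^2(\R^2;\R^2)$, that is, the relative velocity of the undeformed surfaces divided by the rolling speed.
\end{itemize}
The basic example is \emph{Hertzian contact}, where $h$ is a positive definite quadratic form minus a positive constant. The usual rigid slip is
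\begin{equation}\label{eq:creep}
w_c(x)=(c_1-c_3x_2,\;c_2+c_3x_1),\qquad c\in\R^3,
\end{equation}
where $c_1,c_2$ are the \emph{creepages} and $c_3$ is the \emph{spin}.

\medskip

We work in the frame of the contact patch, through which the material flows with velocity $-e_1$. The \emph{steady rolling problem} consists of the Signorini conditions
\begin{equation}\label{eq:normal}
p\ge0,\qquad z:=h+v\ge0,\qquad p\,z=0,
\end{equation}
and Coulomb's law
\begin{equation}\label{eq:coulomb}
|q|\le fp,\qquad q\cdot s=-fp\,|s|,\qquad\text{where } s:=w-\partial_1u .
\end{equation}
Thus $q=-fp\,s/|s|$ wherever the \emph{slip} $s$ does not vanish. Neither the contact set $\{p>0\}$ nor the stick set $\{s=0\}$ is known in advance.
A \emph{steady state} is a compactly supported pair $(p,q)\in L^2$ that satisfies~\eqref{eq:normal} and~\eqref{eq:coulomb} almost everywhere.

\medskip

If $\beta=0$, then~\eqref{eq:normal} determines $p$ independently of $q$. In \emph{transient rolling} with fixed $h$ and $w$, the traction depends on the rolled distance $t$ and satisfies
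\begin{equation}\label{eq:transient}
|q|\le fp,\qquad q\cdot s=-fp\,|s|,\qquad\text{where } s:=w+\partial_tu-\partial_1u .
\end{equation}
Solutions to~\eqref{eq:transient} are defined precisely in Section~\ref{sec:solutions}.

\subsection{State of the art}

The subject begins with Carter~\cite{C} and Fromm~\cite{F}, who found an explicit steady state for two cylinders of the same material.
Cylinders of different materials were treated numerically by Bentall and Johnson~\cite{BJ}.
The three-dimensional problem with general creepage and spin was studied in Kalker's thesis~\cite{K67}. It has no known closed-form solution.

\medskip

Kalker~\cite{K71} characterized Coulomb's law by the minimization of $\int(fp|s|+q\cdot s)$ and used this principle to compute steady and transient rolling of cylinders. For variational methods in three dimensions, see also~\cite{GZSF}.
When $p$ is given, a single step of transient rolling is a strictly convex minimization problem of the type studied by Duvaut and Lions~\cite{DL}, and hence has exactly one solution.
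In~\cite{K79}, steady states are computed by repeating such steps until the traction settles.

\medskip

The theory of a single step does not extend to the steady problem. For $\beta=0$, the map $q\mapsto\partial_1u$ is \emph{skew-symmetric} in $L^2$.
Existence then follows from the general theory of monotone variational inequalities~\cite{KS}, and we claim no novelty for it.
However, subtracting two solutions only shows that their tractions agree where one of them slips. It gives no information on the stick set.
For $\beta\ne0$ the friction bound depends on $q$, and monotonicity is lost as well.

\medskip

For bodies that do not roll, existence with Coulomb's law and small friction was proved by Ne\v{c}as, Jaru\v{s}ek, and Haslinger~\cite{NJH} in the static case and by Andersson~\cite{A} in the quasistatic case; see also~\cite{EJK}.
Ballard and Iurlano~\cite{BI} removed the smallness assumption for the static problem in plane isotropic elasticity.
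These results do not produce traveling states.
Nor can uniqueness be taken for granted. It fails for some quasistatic problems with small friction~\cite{B}, and under periodic loading the limiting tractions in a permanent stick zone depend on the initial state~\cite{ABP}.

\medskip

As far as we know, there was no proof of uniqueness or of convergence to the steady state in three dimensions, even for two identical spheres, and no existence theorem for the coupled steady problem with $\beta\neq0$.

\subsection{Main results}

Our first result concerns arbitrary pairs of materials.

\begin{thm}[Existence]\label{thm:exist}
Assume that $f|\beta|<1$. Then there is a steady state $(p,q)$. It is supported in $K$, and its slip belongs to $H^{1/2}_{\rm loc}(\R^2)$.
\end{thm}

By~\eqref{eq:constants}, the hypothesis holds for all materials as soon as $f<2$.
For quasi-identical bodies we obtain a complete answer, with no restriction on the friction coefficient and no assumption on the shape of the contact and stick sets.

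\begin{thm}[Uniqueness and stability]\label{thm:main}
Assume that $\beta=0$, and let $f\ge0$ be arbitrary.
\begin{enumerate}[label=\rm(\roman*)]
\item There is exactly one steady state $(p,q_*)$.
\item Every solution $q$ to~\eqref{eq:transient} on $[0,\infty)$ satisfies
\[
\|q(t)-q_*\|_{\dot H^{-1/2}}\to0\qquad\text{as } t\to\infty .
\]
\item For Hertzian contact, $\|q(t)-q_*\|_{\dot H^{-1/2}}=O(t^{-1/10})$.
\end{enumerate}
\end{thm}

The square of the norm in (ii) is comparable to the elastic energy. We do not expect the rate in (iii) to be optimal.
As consequences, the total force and moment are continuous monotone functions of creepage and spin, and the usual difference approximation of the slip converges (Corollaries~\ref{cor:force} and~\ref{cor:scheme}).

\medskip

Theorem~\ref{thm:exist} rests on two a priori estimates. The first is an $L^2$ bound on the pressure in the spirit of the Lewy--Stampacchia inequality (see~\cite{KS}).
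The second is an $H^{1/2}$ bound on the slip, obtained by differentiating in the rolling direction. The idea of differentiating along the contact surface comes from~\cite{NJH}.
Here we use the structure of~\eqref{eq:elastic} to close both estimates under the same explicit condition.

\medskip

Theorem~\ref{thm:main} follows from a rigidity principle: a solution that stays at constant distance from the steady state coincides with it.
Formally, two such solutions have the same traction rate along particle paths. This observation goes back to the theory of cyclic plasticity~\cite{FA}; see~\cite{Kr} for an abstract version and~\cite{ABP} for discrete frictional systems.
In rolling, the difference of the tractions is then carried along by the material. It must vanish, because every particle leaves the contact.

\medskip

The formal argument differentiates $q$ in space, whereas $q$ is only known to be square integrable.
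We work instead with finite translations. We evaluate Kalker's functional on a slip and a translated traction, and we use skew-symmetry to cancel the elastic term between opposite translations. The remainder is controlled by a bootstrap argument.

\medskip

Two questions are left open: uniqueness for $\beta\ne0$, and existence for $f|\beta|\ge1$.

\subsection{Notation}

We write $\ip{F}{G}=\int_{\R^2}F\cdot G$, we denote the $L^r(\R^2)$ norm by $\|\cdot\|_r$, and we set $z_-=\max\{-z,0\}$.
The Fourier transform is unitary, and $\|F\|^2_{\dot H^{\pm1/2}}=\int|\xi|^{\pm1}|\hat F|^2$.
We use the embeddings $\dot H^{1/2}\subset L^4$ and $L^{4/3}\subset\dot H^{-1/2}$. We also use that bounded sets of $L^2$ functions supported in $K$ are precompact in $\dot H^{-1/2}$.

\medskip

Differences in the rolling direction are written
\[
\delta_rF(x)=F(x+re_1)-F(x),\qquad \Delta_rF(x)=F(x+re_1)+F(x-re_1)-2F(x).
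\]
By Plancherel's theorem and dominated convergence, every $F\in\dot H^{1/2}$ satisfies
\begin{equation}\label{eq:diff}
\|\delta_rF\|_2\le (2r)^{1/2}\|F\|_{\dot H^{1/2}},\qquad\text{and}\qquad \|\delta_rF\|_2=o(r^{1/2})\quad\text{as } r\downarrow0 .
\end{equation}

\subsection{Outline}
Section~\ref{sec:solutions} collects the basic properties of steady and transient solutions.
The a priori estimates are proved in Section~\ref{sec:estimates}, and Section~\ref{sec:existence} deduces Theorem~\ref{thm:exist} from them.
Section~\ref{sec:rigidity} contains the rigidity principle, the proof of Theorem~\ref{thm:main}, and its corollaries.

\section{Solutions to rolling contact problems}\label{sec:solutions}

From now on we assume that $f|\beta|<1$.
If $(p,q)\in L^2$ has compact support, then~\eqref{eq:elastic} shows that $v,u\in\dot H^{1/2}\subset L^4$ and $\nabla v,\nabla u\in L^2$.
We first check that friction cannot pull the surfaces together.

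\begin{lem}\label{lem:positive}
Let $(p,q)\in L^2$ have compact support and satisfy $p\ge 0$ and $|q|\le fp$. Then $v\ge0$. In particular, every steady state is supported in $K$.
\end{lem}
\begin{proof}
In physical variables, the first formula in~\eqref{eq:elastic} is
\[
v(x)=\frac1{2\pi}\int_{\R^2}\Big(p(y)+\beta\,\frac{x-y}{|x-y|}\cdot q(y)\Big)\frac{dy}{|x-y|},
\]
and the parenthesis is at least $(1-f|\beta|)p(y)\ge0$.
For a steady state we get $z\ge h>0$ outside $K$, so $p$ and $q$ vanish there.
\end{proof}

\begin{rem}\label{rem:cutoff}
If a pair as in Lemma~\ref{lem:positive} is supported in $K$, then~\eqref{eq:normal} and~\eqref{eq:coulomb} hold automatically outside $K$.
Let $\chi\in C_c^\infty(\R^2;[0,1])$ equal $1$ near $K$. Replacing $h$ by $\chi h+1-\chi$ and $w$ by $\chi w$ therefore changes neither $K$ nor the set of solutions.
We may thus assume, and we do, that
\[
h-1\in C^2_c(\R^2),\qquad w\in C^2_c(\R^2;\R^2).
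\]
\end{rem}

\medskip

In the rest of this section $\beta=0$, and $g=fp$ is a given nonnegative $L^2$ function supported in $K$.
Then $u=Nq$, where $N$ is the operator with symbol
\[
N(\xi)=|\xi|^{-1}\big(\theta\otimes\theta+\gamma\,\theta^\perp\otimes\theta^\perp\big).
\]
Its kernel is homogeneous of degree $-1$ and smooth away from the origin.
The symbol $N(\xi)$ is real, even, and symmetric. Hence $\partial_1N$ is bounded on $L^2$ and
\begin{equation}\label{eq:skew}
\ip{\partial_1Nq}{q'}=-\ip{q}{\partial_1Nq'}\qquad\text{for all } q,q'\in L^2 .
\end{equation}
Let $\hcal$ be the space $\dot H^{-1/2}(\R^2;\R^2)$ with the equivalent Hilbert norm $\|q\|_N=\ip{q}{Nq}^{1/2}$. The set of admissible tractions
\[
\ccal:=\{q\in L^2(\R^2;\R^2)\colon |q|\le g\}
\]
is convex, weakly compact in $L^2$, and compact in $\hcal$.
For $q\in\ccal$ and $s\in L^2_{\rm loc}$ we have $q\cdot s+g|s|\ge0$, and therefore
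\begin{equation}\label{eq:vi}
q\cdot s=-g|s|\ \text{ a.e.}
\quad\Longleftrightarrow\quad \ip{q}{s}+\ip{g}{|s|}\le0
\quad\Longleftrightarrow\quad \ip{s}{q'-q}\ge0\ \text{ for all } q'\in\ccal .
\end{equation}

\begin{defn}[Transient solutions]
A \emph{solution} to~\eqref{eq:transient} on an interval $J$ is a map $q\colon J\to\ccal$ that is Lipschitz with values in $\hcal$ and whose slip
\[
s=w+DNq,\qquad D:=\partial_t-\partial_1,
\]
satisfies $q\cdot s=-g|s|$ almost everywhere.
\end{defn}

For such a map, $\partial_tNq$ is bounded in $\dot H^{1/2}$ and $\partial_1Nq$ is bounded in $L^2$, uniformly in $t$. Steady tractions are exactly the solutions that do not depend on $t$.

\begin{prop}\label{prop:transient}
If $q$ and $q'$ are solutions with slips $s$ and $s'$, then
\begin{equation}\label{eq:contraction}
\frac12\frac{d}{dt}\|q-q'\|_N^2=\ip{q-q'}{s-s'}\le0 .
\end{equation}
For every $q_0\in\ccal\cap H^{1/2}$, in particular for $q_0=0$, there is a unique solution on $[0,\infty)$ with $q(0)=q_0$.
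\end{prop}
\begin{proof}
The identity in~\eqref{eq:contraction} follows from~\eqref{eq:skew}, and the inequality from~\eqref{eq:vi}. This gives uniqueness.

Define a multivalued operator $\acal$ on $\hcal$ by declaring that $F\in\acal q$ if $q\in\ccal$ and
\[
\ip{w-\partial_1Nq-NF}{q'-q}\ge0\qquad\text{for all } q'\in\ccal .
\]
It is monotone by~\eqref{eq:skew}. Given $F_0\in\hcal$, the inclusion $F_0\in q+\acal q$ is the variational inequality on $\ccal$ for the map $q\mapsto w-NF_0+Nq-\partial_1Nq$.
This map is continuous and monotone on $L^2(K)$, and $\ccal$ is bounded, closed, and convex, so the inequality has a solution~\cite[Chapter III]{KS}. Thus $\acal$ is maximal monotone.

By~\cite[Theorem 3.1]{Br}, the inclusion $-\partial_tq\in\acal q$ has a Lipschitz solution on $[0,\infty)$ for every initial value in the domain of $\acal$. By~\eqref{eq:vi}, this inclusion is~\eqref{eq:transient}.
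Finally, $q_0$ belongs to the domain because $N^{-1}w-\partial_1q_0\in\acal q_0$.
\end{proof}

\section{The pressure and slip estimates}\label{sec:estimates}

We return to general $\beta$ and prove the two a priori estimates for a penalized problem.
The elastic operator has to be regularized as well. We do this in a way that preserves Lemma~\ref{lem:positive}, and such that Lipschitz contractions still decrease the energy norm.

\medskip

For $0<\vep\le1$, let $\lambda(\xi)=|\xi|+\vep|\xi|^2$. Define $v_\vep$ and $u_\vep$ by~\eqref{eq:elastic}, with the denominator $|\xi|$ replaced by $\lambda$.
Equivalently, $(v_\vep,u_\vep)=J_\vep(v,u)$, where $J_\vep$ has the symbol
\[
\frac1{1+\vep|\xi|}=\int_0^\infty e^{-\tau}e^{-\vep\tau|\xi|}\,d\tau .
\]
Thus $J_\vep$ is an average of Poisson kernels, and it preserves positivity. If $(p,q)\in L^2$ has compact support, then $\nabla v_\vep,\nabla u_\vep\in H^1$.
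The energy form associated with $\lambda$ is
\begin{equation}\label{eq:form}
\ecal(F,G):=\int\lambda\,\hat F\cdot\overline{\hat G}
=\frac1{4\pi}\iint\frac{(F(x)-F(y))\cdot(G(x)-G(y))}{|x-y|^3}\,dx\,dy+\vep\ip{\nabla F}{\nabla G}.
\end{equation}
Let $\psi(s)=(|s|^2+\vep^2)^{1/2}-\vep$. The penalized problem is
\begin{equation}\label{eq:penal}
p=\frac{z_-}{\vep},\qquad q=-fp\,\nabla\psi(s),\qquad\text{where } z=h+v_\vep,\quad s=w-\partial_1u_\vep .
\end{equation}

In this section, $(p,q)$ is a bounded solution to~\eqref{eq:penal} supported in $K$. Since $z\in H^1_{\rm loc}$ and $s\in H^1$, we have $p,q\in H^1$. Constants $C$ depend on the data but not on $\vep$.

\begin{lem}[Pressure estimate]\label{lem:pressure}
We have $\|p\|_2+\|q\|_2\le C$.
\end{lem}
\begin{proof}
Since $p$ is a nonincreasing function of $z$, formula~\eqref{eq:form} gives $\ecal(p,z-1)\le0$. Hence
\[
\ecal(p,v_\vep)\le-\ecal(p,h-1)\le\big(\|\nabla h\|_2+\|\Delta h\|_2\big)\|p\|_2 .
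\]
On the other hand, $\lambda\hat v_\vep=\hat p-i\beta\,\theta\cdot\hat q$ and $|q|\le fp$, so that
\[
\ecal(p,v_\vep)\ge\|p\|_2^2-|\beta|\,\|p\|_2\|q\|_2\ge(1-f|\beta|)\|p\|_2^2 . \qedhere
\]
\end{proof}

\begin{thm}[Slip estimate]\label{thm:slip}
We have $\|s\|_{H^{1/2}}\le C$. If $\beta=0$, then also $\int\lambda^{-1}|\xi|^2|\hat p|^2\le C$.
\end{thm}
\begin{proof}
Since $\partial_jp\,\partial_jz\le0$ almost everywhere, Lemma~\ref{lem:pressure} gives
\begin{equation}\label{eq:est1}
\ip{\partial_jp}{\partial_jv_\vep}\le-\ip{\partial_jp}{\partial_jh}=\ip{p}{\partial_{jj}h}\le C\qquad\text{for } j=1,2 .
\end{equation}
For $\beta=0$, this is the second claim.

\medskip

For the tangential part, the chain rule yields
\[
\ip{\partial_1q}{s}=-\ip{q}{\partial_1s}=f\ip{p}{\partial_1[\psi(s)]}=-f\ip{\partial_1p}{\psi(s)} .
\]
Since $\partial_1u_\vep=w-s$, it follows that
\begin{equation}\label{eq:est2}
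\ip{\partial_1q}{\partial_1u_\vep}=-\ip{q}{\partial_1w}+f\ip{\partial_1p}{\psi(s)}\le C+f\ip{\partial_1p}{\psi(s)} .
\end{equation}

We rewrite these inequalities in Fourier variables. Let
\[
a=\lambda^{-1/2}\,\widehat{\partial_1p},\qquad
m=-i\lambda^{-1/2}\,\theta\cdot\widehat{\partial_1q}+\beta a,\qquad
b=\lambda^{-1/2}\,\theta^\perp\cdot\widehat{\partial_1q},
\]
and denote their $L^2$ norms by $A$, $M$, and $B$. Let also $X=\operatorname{Re}\int a\,\overline m$ and $\kappa=1-\beta^2$.
By the definition of $v_\vep$ and $u_\vep$,
\[
\lambda^{1/2}\,\widehat{\partial_1v_\vep}=\kappa a+\beta m,\qquad
-i\lambda^{1/2}\,\theta\cdot\widehat{\partial_1u_\vep}=m,\qquad
\lambda^{1/2}\,\theta^\perp\cdot\widehat{\partial_1u_\vep}=\gamma b .
\]
Therefore
\[
\ip{\partial_1p}{\partial_1v_\vep}=\kappa A^2+\beta X,\qquad
\ip{\partial_1q}{\partial_1u_\vep}=M^2-\beta X+\gamma B^2,
\]
and $U:=\ecal(\partial_1u_\vep,\partial_1u_\vep)^{1/2}$ equals $(M^2+\gamma^2B^2)^{1/2}$.
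Since $\psi$ is $1$-Lipschitz and $\psi(0)=0$, formula~\eqref{eq:form} gives
\[
\ip{\partial_1p}{\psi(s)}\le A\,\ecal(\psi(s),\psi(s))^{1/2}\le A\,\ecal(s,s)^{1/2}\le A(U+C).
\]
Adding~\eqref{eq:est1} with $j=1$ and~\eqref{eq:est2}, we obtain
\begin{equation}\label{eq:est3}
W:=\kappa A^2+M^2+\gamma B^2\le fAU+C(1+A).
\end{equation}

\medskip

It remains to compare $AU$ with $W$. Inequality~\eqref{eq:est1} alone gives $\kappa A^2\le|\beta|AM+C$, and hence $A\le|\beta|M/\kappa+C$.
Let $A_0=\min\{A,|\beta|M/\kappa\}$, so that $A\le A_0+C$. Write $A_0=\rho|\beta|M/\kappa$ with $0\le\rho\le1$.
By~\eqref{eq:constants}, we have $\gamma\le2(1-|\beta|)\le2\kappa$, and thus
\[
MU\le M^2+\tfrac12\gamma^2B^2\le M^2+\kappa\gamma B^2 .
\]
Moreover, $\kappa+\rho^2\beta^2-\rho=(1-\rho)\big(1-\beta^2(1+\rho)\big)\ge0$ because $|\beta|\le\frac12$. These two facts give
\[
A_0U\le|\beta|\Big(\frac\rho\kappa M^2+\gamma B^2\Big)
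\le|\beta|\Big(M^2+\frac{\rho^2\beta^2}\kappa M^2+\gamma B^2\Big)
=|\beta|\big(M^2+\kappa A_0^2+\gamma B^2\big)\le|\beta|W .
\]
Inserting this in~\eqref{eq:est3}, we find $(1-f|\beta|)W\le C(1+W^{1/2})$. Hence $W\le C$ and $U\le C$.
Since $\lambda\ge|\xi|$, the slip is bounded in $\dot H^{1/2}$. It is bounded in $L^2$ by Lemma~\ref{lem:pressure}.
\end{proof}

\section{Existence of steady states via penalization}\label{sec:existence}

We now prove Theorem~\ref{thm:exist}, together with the additional regularity needed in the next section. Recall the normalization of Remark~\ref{rem:cutoff}.

\begin{thm}\label{thm:regular}
There is a steady state $(p,q)$ supported in $K$ whose slip belongs to $H^{1/2}(\R^2)$. If $\beta=0$, then moreover $p\in H^{1/2}(\R^2)$.
\end{thm}
\begin{proof}
Fix a ball $\Omega\supset K$.

\medskip

\noindent\textbf{Step 1.} \emph{Solution of the penalized problem.}
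Consider the bounded, closed, and convex set
\[
\mathcal K=\big\{(p,q)\in L^2\colon\ 0\le p\le h_-/\vep,\ \ |q|\le fp\big\}.
\]
Given $(p,q)\in\mathcal K$, form $z=h+v_\vep$ and $s=w-\partial_1u_\vep$, and let
\[
\tilde p=z_-/\vep,\qquad \tilde q=-f\tilde p\,\nabla\psi(s).
\]
By Lemma~\ref{lem:positive}, $v_\vep=J_\vep v\ge0$. Hence $z_-\le h_-$ and $(\tilde p,\tilde q)\in\mathcal K$.
The affine map $(p,q)\mapsto(z,s)$ is continuous from $L^2(K)$ to $H^1(\Omega)$, and hence compact with values in $L^2(\Omega)$.
On its image, $(z,s)\mapsto(\tilde p,\tilde q)$ is Lipschitz in $L^2(\Omega)$, because $\tilde p$ is uniformly bounded.
Schauder's theorem gives a fixed point $(p_\vep,q_\vep)$. It is a bounded solution to~\eqref{eq:penal} supported in $K$. We denote its gap and slip by $z_\vep$ and $s_\vep$.

\medskip

\noindent\textbf{Step 2.} \emph{Passage to the limit.}
By Lemma~\ref{lem:pressure}, along a sequence $\vep\downarrow0$ we have $(p_\vep,q_\vep)\rightharpoonup(p,q)$ in $L^2$. The limit is supported in $K$ and satisfies $p\ge0$ and $|q|\le fp$.
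Let $z=h+v$ and $s=w-\partial_1u$ be its gap and slip.
Since $J_\vep$ is an approximate identity, $z_\vep\to z$ and $s_\vep\to s$ as distributions.
Now $z_\vep$ is bounded in $H^1(\Omega)$ by Lemma~\ref{lem:pressure}, and $s_\vep$ is bounded in $H^{1/2}(\R^2)$ by Theorem~\ref{thm:slip}. Therefore $s\in H^{1/2}$, and both sequences converge strongly in $L^2(\Omega)$.

From $(z_\vep)_-=\vep p_\vep$ we get $z\ge0$ in $\Omega$, while $z\ge h>0$ outside $K$. Furthermore,
\[
\ip{p}{z}=\lim\ip{p_\vep}{z_\vep}=-\lim\vep\|p_\vep\|_2^2=0,
\]
which proves~\eqref{eq:normal}. Since $|s|-s\cdot\nabla\psi(s)\le\vep$ for every vector $s$, we also have
\[
\ip{q}{s}+f\ip{p}{|s|}=\lim\big(\ip{q_\vep}{s_\vep}+f\ip{p_\vep}{|s_\vep|}\big)\le\lim f\vep\|p_\vep\|_1=0 .
\]
The integrand on the left is nonnegative, so~\eqref{eq:coulomb} holds.

Finally, $\hat p_\vep\to\hat p$ pointwise. If $\beta=0$, Theorem~\ref{thm:slip} and Fatou's lemma give $\int|\xi||\hat p|^2<\infty$.
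\end{proof}

\section{Rigidity principle and applications}\label{sec:rigidity}

In this section $\beta=0$. The pressure is then unique: if $p$ and $p'$ satisfy~\eqref{eq:normal}, with gaps $z$ and $z'$, then
\[
\|p-p'\|^2_{\dot H^{-1/2}}=\ip{p-p'}{z-z'}=-\ip{p}{z'}-\ip{p'}{z}\le0 .
\]
We fix the steady state $(p,q_*)$ of Theorem~\ref{thm:regular} and call its slip $s_*$. Thus
\begin{equation}\label{eq:reg}
g=fp\in H^{1/2},\qquad s_*\in H^{1/2}.
\end{equation}

Let $q$ be a solution to~\eqref{eq:transient} on $J=\R$ or on $J=[0,\infty)$, with slip $s$. We set
\[
d=q-q_*,\qquad\text{so that}\qquad s-s_*=DNd .
\]
Translation along particle paths is denoted by
\[
F^r(t,x)=F(t+r,\,x-re_1).
\]
We average over intervals $I=[t_0,t_0+T]$ with $T\ge1$ and $t_0-1\in J$, and write
\[
[F,G]=\frac1T\int_I\ip{F}{G}\,dt,\qquad E_I(r)=\frac1{2T}\int_I\|d^r-d\|_N^2\,dt .
\]
Below, constants may depend on the data and on the Lipschitz constant of $q$, but not on $I$ or $r$.

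\medskip

The first lemma expresses the skew-symmetry of $DN$, up to errors from the endpoints of $I$.

\begin{lem}\label{lem:shift}
For $e\in\{q,q_*,d\}$, let $\Theta_e(r)=[e^r-e,DNe]$. Then, for $0<r\le1$,
\[
|\Theta_e(r)+\Theta_e(-r)|\le\frac{Cr}T,\qquad E_I(r)\le\int_0^r\Theta_d(k)\,dk+\frac{Cr^2}T .
\]
\end{lem}
\begin{proof}
Uniformly in time, $e$ is bounded in $L^2\cap L^{4/3}$ and $DNe$ is bounded in $L^2+L^4$. Hence all pairings between translates of these two functions are bounded.
Translating both entries of such a bracket by $r$ only moves the interval $I$, so it changes the bracket by $O(r/T)$.

Let $\varphi_r(t)=\ip{e^r}{Ne}=\ip{e}{Ne^r}$. Since $Ne^r-Ne=\int_0^r(DNe)^k\,dk$, we have
\begin{equation}\label{eq:phir}
\varphi_r-\varphi_0=\int_0^r\ip{e}{(DNe)^k}\,dk=O(r).
\end{equation}
Moreover, $\varphi_r$ is Lipschitz in $t$, and~\eqref{eq:skew} gives
\begin{equation}\label{eq:phit}
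\varphi_r'=\ip{e}{(DNe)^r}+\ip{e^r}{DNe}.
\end{equation}
Averaging $\varphi_r'-\varphi_0'$ over $I$ and using~\eqref{eq:phir} at the endpoints, we get
\[
[e,(DNe)^r]+[e^r,DNe]-2[e,DNe]=O(r/T).
\]
The first bracket equals $[e^{-r},DNe]+O(r/T)$. This proves the first claim.

Now take $e=d$. Then $E_I(r)$ is the average over $I$ of $\frac12\varphi_0(t+r)+\frac12\varphi_0(t)-\varphi_r(t)$. By~\eqref{eq:phir} and~\eqref{eq:phit}, $E_I$ is Lipschitz and, for almost every $r\in(0,1)$,
\[
E_I'(r)=[d^r-d,(DNd)^r]=-\Theta_d(-r)+O(r/T)=\Theta_d(r)+O(r/T).
\]
Since $E_I(0)=0$, the second claim follows by integration.
\end{proof}

Coulomb's law enters in the next lemma. It bounds the increments of the rough function $d$ by second differences of the friction bound.

\begin{lem}\label{lem:key}
For $0<r\le1$,
\[
E_I(r)\le C\Big(r^3+\frac{r^2}T\Big)+\frac r{2T}\Big(\|d(t_0)\|_N^2-\|d(t_0+T)\|_N^2\Big)+\int_0^r\big[\Delta_kg,\,|s|+|s_*|\big]\,dk .
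\]
\end{lem}
\begin{proof}
For $|k|\le1$, consider the defects
\[
\Gamma(k)=[q^k,s]+[g^k,|s|],\qquad \Gamma_*(k)=[q_*^k,s_*]+[g^k,|s_*|].
\]
They are nonnegative because $|q^k|,|q_*^k|\le g^k$, and they vanish at $k=0$ by Coulomb's law.
Recall that $s=w+DNq$. For $0<k\le1$, we therefore have
\[
\Gamma(k)\le\Gamma(k)+\Gamma(-k)-2\Gamma(0)
=[q^k+q^{-k}-2q,\,w]+\Theta_q(k)+\Theta_q(-k)+[\Delta_kg,|s|].
\]
The first term on the right equals $[q,\Delta_kw]+O(k/T)=O(k^2+k/T)$. The next two add up to $O(k/T)$ by Lemma~\ref{lem:shift}.
The same argument applies to $\Gamma_*$, so
\begin{equation}\label{eq:defect}
\Gamma(k)+\Gamma_*(k)\le C\Big(k^2+\frac kT\Big)+\big[\Delta_kg,\,|s|+|s_*|\big].
\end{equation}

On the other hand, we have pointwise
\[
d^k\cdot(s-s_*)=q^k\cdot s+q_*^k\cdot s_*-q_*^k\cdot s-q^k\cdot s_*
\le\big(q^k\cdot s+g^k|s|\big)+\big(q_*^k\cdot s_*+g^k|s_*|\big).
\]
Together with~\eqref{eq:contraction}, this gives
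\[
\Theta_d(k)=[d^k,s-s_*]-[d,s-s_*]\le\Gamma(k)+\Gamma_*(k)+\frac{\|d(t_0)\|_N^2-\|d(t_0+T)\|_N^2}{2T}.
\]
We conclude by~\eqref{eq:defect} and Lemma~\ref{lem:shift}.
\end{proof}

The last ingredient is the fact that every particle leaves the contact after a bounded time.

\begin{lem}\label{lem:exit}
There is $R\ge1$, depending only on $K$ and $\gamma$, such that for every integer $n\ge1$
\[
\|d(t_0+T+R)\|_N^2\le2n^2\max_{0\le j<n}E_{I+jR/n}(R/n).
\]
\end{lem}
\begin{proof}
Let $\chi\in C_c^\infty$ equal $1$ near $K$, and let $\mathcal N$ be the kernel of $N$.
For large $R$, the function $\chi(x)\mathcal N(x-y-Re_1)\chi(y)$ has $C^2$ norm at most $C/R$. It therefore defines a bilinear form of norm at most $C/R$ on $H^{-1}\times H^{-1}$, and hence on $\hcal\times\hcal$.
Since $d$ is supported in $K$, we can fix $R$ such that
\[
|\ip{d^R}{Nd}|\le\tfrac12\|d^R\|_N\|d\|_N .
\]
By~\eqref{eq:contraction}, $\|d(t)\|_N$ is nonincreasing. Thus, for $t\in I$,
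\[
\|d^R-d\|_N^2\ge\tfrac12\big(\|d^R\|_N^2+\|d\|_N^2\big)\ge\|d(t_0+T+R)\|_N^2,
\]
and so $\|d(t_0+T+R)\|_N^2\le2E_I(R)$.
Finally, $d^R-d=\sum_{j=0}^{n-1}(d^{R/n}-d)^{jR/n}$, and Minkowski's inequality gives $E_I(R)^{1/2}\le\sum_{j}E_{I+jR/n}(R/n)^{1/2}$.
\end{proof}

\begin{thm}[Rigidity principle]\label{thm:rigidity}
Let $q$ be a solution to~\eqref{eq:transient} on $\R$ such that $\|q(t)-q_*\|_N$ is constant. Then $q\equiv q_*$.
\end{thm}
\begin{proof}
Let $\rho=\|d(t)\|_N$. For $r>0$, we introduce the averaged spatial increments
\[
Y(r)=\frac1T\int_I\|\delta_rd\|_N^2\,dt,\qquad Z(r)=\frac1T\int_I\|\delta_r\partial_1Nd\|_2^2\,dt .
\]
Both are bounded by a constant, because $|d|\le2g$.

\medskip

\noindent\textbf{Step 1.} \emph{Three inequalities.}
By~\eqref{eq:diff} and~\eqref{eq:reg}, we have $\|\delta_kg\|_2\le\eta(k)k^{1/2}$ for a bounded nondecreasing function $\eta$ with $\eta(0+)=0$.
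In the decomposition $s=s_*+\partial_tNq-\partial_1Nd$, the first two terms are bounded in $\dot H^{1/2}$. Hence
\[
\|\delta_ks\|_2+\|\delta_ks_*\|_2\le Ck^{1/2}+\|\delta_k\partial_1Nd\|_2 .
\]
Summation by parts gives $\ip{\Delta_kg}{|s|}=-\ip{\delta_kg}{\delta_k|s|}\le\|\delta_kg\|_2\|\delta_ks\|_2$, and likewise for $s_*$.
The middle term in Lemma~\ref{lem:key} vanishes by assumption, so for $0<r\le1$
\begin{equation}\label{eq:boot1}
E_I(r)\le C\Big(r^3+\frac{r^2}T\Big)+C\eta(r)\int_0^r\big(k+k^{1/2}Z(k)^{1/2}\big)\,dk .
\end{equation}
Next, $d$ is Lipschitz in time with values in $\hcal$, so $\|\delta_rd\|_N\le\|d^r-d\|_N+Cr$. Thus
\begin{equation}\label{eq:boot2}
Y(r)\le4E_I(r)+Cr^2 .
\end{equation}
Finally, we have $|\xi_1N(\xi)\hat d|^2\le\gamma|\xi_1|\,\overline{\hat d}\cdot N(\xi)\hat d$ and
\[
|\xi_1|\,|e^{ir\xi_1}-1|^2\le C\int_0^\infty|e^{ik\xi_1}-1|^2\min\Big\{1,\frac{r^2}{k^2}\Big\}\frac{dk}{k^2},
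\]
as one sees by restricting the integral to $1\le k|\xi_1|\le2$. By Plancherel's theorem,
\begin{equation}\label{eq:boot3}
Z(r)\le C\int_0^\infty Y(k)\min\Big\{1,\frac{r^2}{k^2}\Big\}\frac{dk}{k^2}.
\end{equation}

\medskip

\noindent\textbf{Step 2.} \emph{Bootstrap.}
Suppose that $Z(r)\le Lr^\alpha$ on $(0,1]$, for some $L\ge1$ and $\alpha\in[0,1]$.
By~\eqref{eq:boot1} and~\eqref{eq:boot2},
\[
Y(k)\le CL^{1/2}k^{(3+\alpha)/2}
\]
for $k\le1$. The same bound holds for $k>1$ because $Y$ is bounded.
The exponent lies in $[\frac32,2]$, so~\eqref{eq:boot3} gives
\[
Z(r)\le C_0L^{1/2}r^{(1+\alpha)/2},
\]
with $C_0$ independent of $\alpha$, $L$, and $I$.
We start from $\alpha=0$ and a constant $L\ge\max\{1,C_0^2\}$ that bounds $Z$. Each iteration keeps the same $L$ and halves $1-\alpha$. In the limit, we obtain $Z(r)\le Lr$ on $(0,1]$.

\medskip

\noindent\textbf{Step 3.} \emph{Conclusion.}
Inserting this bound in~\eqref{eq:boot1}, we find
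\[
E_I(r)\le Cr^2\Big(r+\eta(r)+\frac1T\Big)
\]
for $0<r\le1$ and every interval $I$ of length $T$. For $n\ge R$, Lemma~\ref{lem:exit} now yields
\[
\rho^2\le CR^2\Big(\frac Rn+\eta\Big(\frac Rn\Big)+\frac1T\Big).
\]
Letting $n\to\infty$ and $T\to\infty$ gives $\rho=0$.
\end{proof}

We can now prove the main theorem. Part (ii) follows the invariance principle of Dafermos and Slemrod~\cite{DS} for contraction semigroups.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) The pressure is unique, as shown above. Any steady traction is a solution on $\R$ at constant distance from $q_*$, so it equals $q_*$ by Theorem~\ref{thm:rigidity}.

\medskip

(ii) By~\eqref{eq:contraction}, $\|q(t)-q_*\|_N$ decreases to a limit $\rho$.
The maps $q_n=q(\cdot+n)$ are uniformly Lipschitz and take values in the compact set $\ccal\subset\hcal$.
Hence a subsequence converges, locally uniformly in time, to a Lipschitz map $q_\infty\colon\R\to\ccal$ with $\|q_\infty(t)-q_*\|_N=\rho$ for all $t$.
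For $t_1<t_2$, the slips $s_n$ are bounded in $L^2((t_1,t_2)\times K)$, so they converge weakly there to $s_\infty=w+DNq_\infty$.
By~\eqref{eq:skew} and Coulomb's law,
\[
\int_{t_1}^{t_2}\big(\ip{g}{|s_n|}+\ip{q_n}{w}\big)\,dt+\frac12\|q_n(t_2)\|_N^2-\frac12\|q_n(t_1)\|_N^2
=\int_{t_1}^{t_2}\big(\ip{g}{|s_n|}+\ip{q_n}{s_n}\big)\,dt=0 .
\]
The left-hand side is lower semicontinuous under this convergence, and the first equality also holds for $q_\infty$.
Therefore $\int_{t_1}^{t_2}(\ip{g}{|s_\infty|}+\ip{q_\infty}{s_\infty})\,dt\le0$.
Since $g|s_\infty|+q_\infty\cdot s_\infty\ge0$, the map $q_\infty$ is a solution on $\R$. Theorem~\ref{thm:rigidity} gives $\rho=0$.

\medskip

(iii) In Hertzian contact, $g$ is a constant multiple of $\max\{1-Q,0\}^{1/2}$ for a positive definite quadratic form $Q$; see~\cite{J}.
At distance $\ell$ from the ellipse $\{Q=1\}$, we have $|\Delta_kg|\le C\min\{k^{1/2},k^2\ell^{-3/2}\}$. Integrating gives
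\[
\|\Delta_kg\|_{4/3}\le Ck^{5/4}\qquad\text{for } 0<k\le1 .
\]
The slips $s$ and $s_*$ are bounded in $L^4$, because $q$ and $q_*$ are bounded and $\partial_1N$ is a Calder\'on--Zygmund operator.
Lemma~\ref{lem:key} therefore gives $E_I(r)\le C(r/T+r^{9/4})$ for $0<r\le1$ and every $I\subset[1,\infty)$ of length $T$.
By Lemma~\ref{lem:exit}, for $n\ge R$,
\[
\|d(1+T+R)\|_N^2\le C\Big(\frac nT+n^{-1/4}\Big).
\]
With $n=\lceil RT^{4/5}\rceil$, the right-hand side is at most $CT^{-1/5}$.
\end{proof}

\medskip

Uniqueness shows that the creep force law of vehicle dynamics is well defined. For $c\in\R^3$, let $q^{(c)}$ be the steady traction for the rigid slip~\eqref{eq:creep}, and let
\[
\Phi(c)=\int_{\R^2}\big(q^{(c)}_1,\ q^{(c)}_2,\ x_1q^{(c)}_2-x_2q^{(c)}_1\big)\,dx
\]
be the resulting force and moment.

\begin{cor}[Creep forces]\label{cor:force}
The map $c\mapsto q^{(c)}$ is continuous from $\R^3$ to $\hcal$. The function $\Phi$ is continuous and satisfies
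\[
\big(\Phi(c)-\Phi(c')\big)\cdot(c-c')\le0\qquad\text{for all } c,c'\in\R^3 .
\]
\end{cor}
\begin{proof}
By~\eqref{eq:vi} and~\eqref{eq:skew}, a traction $q\in\ccal$ is steady if and only if
\begin{equation}\label{eq:minty}
\ip{w-\partial_1Nq'}{q'-q}\ge0\qquad\text{for all } q'\in\ccal .
\end{equation}
If $c_n\to c$, every weak $L^2$ limit point of $q^{(c_n)}$ satisfies~\eqref{eq:minty} with $w=w_c$. By uniqueness, it equals $q^{(c)}$.
Hence $q^{(c_n)}\to q^{(c)}$ weakly in $L^2$ and strongly in $\hcal$, and $\Phi(c_n)\to\Phi(c)$.
Finally, if $s$ and $s'$ are the slips for $c$ and $c'$, then~\eqref{eq:skew} and~\eqref{eq:vi} give
\[
\big(\Phi(c)-\Phi(c')\big)\cdot(c-c')=\ip{q^{(c)}-q^{(c')}}{w_c-w_{c'}}=\ip{q^{(c)}-q^{(c')}}{s-s'}\le0 . \qedhere
\]
\end{proof}

In computations of steady rolling, the derivative in the slip is replaced by an upstream difference~\cite{K90}. This approximation converges.

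\begin{cor}[Convergence of the difference scheme]\label{cor:scheme}
For every $\ell>0$, there is a unique $q_\ell\in\ccal$ that satisfies Coulomb's law with the slip $w-\ell^{-1}\delta_\ell Nq_\ell$. As $\ell\downarrow0$, we have $q_\ell\to q_*$ in $\hcal$.
\end{cor}
\begin{proof}
The operator $S_\ell=-\ell^{-1}\delta_\ell N$ is bounded on $L^2$, and
\[
\ip{S_\ell q}{q}=\int\frac{1-\cos(\ell\xi_1)}\ell\ \overline{\hat q}\cdot N(\xi)\hat q\,d\xi>0\qquad\text{for } q\neq0 .
\]
Hence the variational inequality~\eqref{eq:vi} with $s=w+S_\ell q$ has a unique solution $q_\ell$~\cite[Chapter III]{KS}.
By monotonicity, $\ip{w+S_\ell q'}{q'-q_\ell}\ge0$ for all $q'\in\ccal$.
Since $S_\ell q'\to-\partial_1Nq'$ in $L^2$, every weak limit point of $q_\ell$ satisfies~\eqref{eq:minty}. By Theorem~\ref{thm:main}, it equals $q_*$.
\end{proof}

\end{document}
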